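\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,hyperref}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\id}{{\rm id}}
\newcommand{\lh}{\widehat{\ell}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rk}[theo]{Remark}

\title{Split embedding problems over division rings \\ by partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a division ring of finite dimension over an ample center. Behajaina, Deschamps and Legrand proved that finite split embedding problems over $H$ become solvable over $H(t)$, and they gave a more general version over the twisted fields $H(t,\sigma)$. We give a short proof of the general version. The commutative case, a theorem of Pop on which their argument rests, is proved here too. The solution is generated by the coordinates of one unit of a group algebra, defined by prescribing polar parts of rational functions. A comparison of coefficients in twisted Laurent series then carries it over to division rings.
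\end{abstract}

\maketitle

\section{Introduction}

\subsection{The inverse Galois problem over division rings}

Following Artin, one calls an extension $L/H$ of division rings\footnote{Fields are commutative. As in \cite{BDL}, they get lower case letters and division rings get capitals.} {\it Galois} when $H$ is the fixed ring of the group of all $H$-automorphisms of $L$. This group is then written $\Gal(L/H)$. Deschamps and Legrand \cite{DL} realized all finite groups as Galois groups over $H(t)$, for $H$ of finite dimension over a center that contains an ample field\footnote{A field $k$ is {\it ample} if the set of $k$-points of each smooth geometrically irreducible $k$-curve is empty or infinite. In particular, $k$ is infinite.}. Behajaina \cite{Beh} dropped the finiteness of the dimension and allowed $t$ to be twisted by an automorphism of finite order. His method is taken further in \cite{Ass}.

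\subsection{Finite embedding problems}

Behajaina, Deschamps and Legrand \cite{BDL} went on to study {\it finite embedding problems} over $H$. These are the epimorphisms $\alpha:G\to\Gal(L/H)$ with $G$ finite and $L/H$ Galois. The problem is {\it split} if $\alpha$ has a homomorphic section. Let $\tau$ be an automorphism of $L$ that restricts to an automorphism $\sigma$ of $H$. A {\it $(\sigma,\tau)$-geometric solution} of $\alpha$ consists of a Galois extension $E/H(t,\sigma)$ containing $L(t,\tau)$ and an identification $\Gal(E/H(t,\sigma))=G$ under which each $g\in G$ acts on $L$ as $\alpha(g)$. Their main theorem \cite[th\'eor\`eme 4.1]{BDL} reads as follows.

\begin{theo}\label{thm:main}
Let $H$ be a division ring of finite dimension over its center $h$, and let $\alpha:G\to\Gal(L/H)$ be a finite embedding problem. Let $\tau$ be an automorphism of $L$ of finite order that restricts to an automorphism $\sigma$ of $H$. Write $\ell$ for the center of $L$, and put $\widetilde\sigma=\sigma|_h$ and $\widetilde\tau=\tau|_\ell$. Assume that
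\begin{enumerate}
\item[1)] $\alpha$ is split,
\item[2)] $\langle\widetilde\tau,\Gal(\ell/h)\rangle$ is the direct product of $\langle\widetilde\tau\rangle$ and $\Gal(\ell/h)$,
\item[3)] $\ell^{\langle\widetilde\tau\rangle}=\ell_0h^{\langle\widetilde\sigma\rangle}$, where $\ell_0$ is a Galois extension of an ample field $k_0\subseteq h^{\langle\widetilde\sigma\rangle}$ and is linearly disjoint from $h^{\langle\widetilde\sigma\rangle}$ over $k_0$.
\end{enumerate}
Then $L(t,\tau)/H(t,\sigma)$ is Galois, restriction identifies its group with $\Gal(L/H)$, and $\alpha$ has a $(\sigma,\tau)$-geometric solution.
\end{theo}

If $h$ is ample and $\tau=\id_L$, conditions 2) and 3) hold with $k_0=h$ and $\ell_0=\ell$. So every finite split embedding problem over $H$ is then solvable over $H(t)$, which is \cite[th\'eor\`eme 1.2]{BDL}. For later results on nilpotent and abelian kernels, see \cite{FL,Leg}.

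The proof in \cite{BDL} has two layers. The lower one is Pop's theorem \cite[Main Theorem A]{Pop}, which is quoted. Pop used rigid geometry. The elementary proof of Haran and Jarden \cite{HJ,Jar} uses the algebraic patching of Haran and V\"olklein \cite{HV}, which requires rings of convergent power series, Weierstrass preparation, and intersection and matrix factorization theorems for their fraction fields. The upper layer is a theory of restriction maps between several kinds of Galois extensions, built on results of \cite{DL} and \cite{Beh}.

\subsection{Content of the article}

We shorten both layers, and we assume neither Pop's theorem nor any result of \cite{BDL,Beh,DL}.

First, we place all the rings of the upper layer inside $L((t,\tau))$, where restriction has its literal meaning. One linear disjointness argument (Proposition \ref{prop:transfer}) then replaces Propositions 2.5 and 3.1, Corollary 3.4 and Lemmas 3.11 and 4.2 of \cite{BDL}, as well as \cite[proposition 2.1.2]{Beh}. The idea of excluding zero divisors by means of twisted Laurent series is Behajaina's.

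Secondly, we prove Pop's theorem in \S\ref{sec:comm}. We keep the classical plan \cite{Har,Pop,HJ}: put cyclic covers at conjugate points of the line, glue them over a field of Laurent series, and specialize. But we encode a cover with group $N$ by one unit $y$ of the group algebra of $N$. Gluing is then a recursion on partial fractions, and the result is algebraic because a rational function without finite poles is a polynomial. None of the patching theorems listed above is needed. The closest arguments we know are in differential Galois theory \cite{Mai,HHM}, where a fundamental matrix is obtained by simultaneous factorization. Our expression $(y\otimes y)\Delta(y)^{-1}$ plays the part of the logarithmic derivative there. It is familiar from Drinfeld twists, and the description of covers by units of the group algebra is the normal basis construction of \cite[Chapter VI]{Ser}.

Thirdly, we deduce Theorem \ref{thm:main} in \S\ref{sec:main}, from a version in which $H$ may have infinite dimension over its center. In \S\ref{sec:weak} we recover the results of \cite{BDL} on weak solutions and on the reduced norm.

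\section{Preliminaries}

This part lists the results that we quote and contains the noncommutative algebra.

\subsection{Fields}\label{ssec:quoted}

Besides textbook algebra, we use two facts. Both serve only in the specialization step of \S\ref{ssec:spec}. The first is a standard reformulation of ampleness.

\smallskip\noindent
(A) {\it An ample field $k$ is existentially closed in $k((q))$. Thus every finitely generated $k$-subalgebra of $k((q))$ has a $k$-homomorphism to $k$} \cite[Proposition 1.1]{Pop}.

\smallskip\noindent
(B) (Bertini--Noether) {\it Let $B$ be a commutative domain and let $\Phi\in B[u,Z]$ be absolutely irreducible. There is a nonzero $b\in B$ such that, for every homomorphism $\varphi$ from $B$ to a field with $\varphi(b)\ne0$, the polynomial $\varphi(\Phi)$ is absolutely irreducible and has the same degree in $Z$ as $\Phi$} \cite[Proposition 9.4.3]{FJ}.

\subsection{Extensions of division rings}

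The next two lemmas are known, from \cite[th\'eor\`eme 7]{DL} and \cite[lemme 2.1.1]{Beh} respectively. We give direct proofs.

\begin{lemma}\label{lem:down}
Let $H$ have finite dimension over its center $h$, and let $L/H$ be Galois with finite group $\Gamma$. Then the center $\ell$ of $L$ is the centralizer of $H$ in $L$, we have $L=H\otimes_h\ell$, and $\ell/h$ is Galois with group $\Gamma$.
\end{lemma}

\begin{proof}
Let $C$ be the centralizer of $H$ in $L$. Conjugation embeds $C^\times/\ell^\times$ in $\Gamma$. Suppose that $c\in C\setminus\ell$. The elements $c+\lambda$ with $\lambda\in\ell$ are distinct modulo $\ell^\times$, so $\ell$ is finite. Hence $C$ is finite, and so are $h\subseteq C$ and $H$. By Artin's inequality\footnote{The usual proof applies. Given $x_1,\dots,x_r\in L$ with $r>|\Gamma|$, the system $\sum_i\lambda_i\gamma(x_i)=0$ ($\gamma\in\Gamma$) has a nonzero solution $\lambda\in L^r$. Take one of minimal support, with an entry equal to $1$. Each $\lambda-\gamma(\lambda)$ is a solution of smaller support, so $\lambda\in H^r$.} $[L:H]\le|\Gamma|$, the ring $L$ is finite. It is then commutative by Wedderburn's theorem, a contradiction. So $C=\ell$.

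In particular $h\subseteq\ell$, and $L$ is an $h$-algebra. An algebra is the tensor product of any finite-dimensional central simple subalgebra and its centralizer \cite[\S4.6]{Jac}, so $L=H\otimes_h\ell$. Therefore $\Gamma$ acts faithfully on $\ell$, with fixed field $H\cap\ell=h$.
\end{proof}

\begin{lemma}\label{lem:up}
Let $k$ be a central subfield of a division ring $D$, and let $e/k$ be a finite Galois extension of fields such that $E=D\otimes_ke$ has no zero divisors. Then $E$ is a division ring, $E/D$ is Galois, and restriction is an isomorphism $\Gal(E/D)\to\Gal(e/k)$.
\end{lemma}

\begin{proof}
Right multiplication by a nonzero element is an injective endomorphism of the finite-dimensional left $D$-space $E$. So it is onto, and $E$ is a division ring. The automorphisms $\id\otimes\rho$ with $\rho\in\Gal(e/k)$ have fixed ring $D$. Any $D$-automorphism of $E$ induces a $k$-automorphism of the center of $E$, which is a field containing $e$. As $e/k$ is normal, it stabilizes $e$, so it is one of the $\id\otimes\rho$.
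\end{proof}

\subsection{Extensions of twisted fields of rational fractions}

For an automorphism $\sigma$ of $H$, the polynomial ring $H[t,\sigma]$ and the division ring of Laurent series $H((t,\sigma))$ are defined by the rule $ta=\sigma(a)t$. The division subring generated by $H$ and $t$ is $H(t,\sigma)$. Since $H[t,\sigma]$ is a left and right Ore domain, finitely many elements of $H(t,\sigma)$ have a common left denominator (see \cite[Chapters 1 and 2]{Coh}).

Let $L/H$ be any Galois extension with finite group $\Gamma$. Let $\tau$ be an automorphism of $L$ of finite order $m$ that restricts to an automorphism $\sigma$ of $H$. Suppose that
\begin{equation}\label{eq:star}
\begin{gathered}
\text{$\ell_0$ is a central subfield of $L$, fixed pointwise by $\tau$,}\\
\text{and $\Gamma$ stabilizes $\ell_0$ and acts faithfully on it.}
\end{gathered}
\end{equation}
Put $k_0=\ell_0^\Gamma$, so that $\Gamma=\Gal(\ell_0/k_0)$. Put also $u=t^m$ and $D=H(t,\sigma)$. Then $L((t,\tau))$ contains $D$, and its center contains $\ell_0((u))$.

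\begin{prop}\label{prop:transfer}
Let $e/k_0(u)$ be a finite Galois extension with $\ell_0(u)\subseteq e\subseteq\ell_0((u))$, and let $E$ be the subring of $L((t,\tau))$ generated by $D$ and $e$. Then $E=D\otimes_{k_0(u)}e$ is a division ring containing $L(t,\tau)$, with equality if $e=\ell_0(u)$. It is Galois over $D$, and restriction identifies $\Gal(E/D)$ with $\Gal(e/k_0(u))$. Each $\rho\in\Gal(E/D)$ acts on $L$ as the element $\rho|_{\ell_0}$ of $\Gamma$.
\end{prop}

\begin{proof}
The action of $\Gamma$ on the $\ell_0$-space $L$ is semilinear, so $L=H\otimes_{k_0}\ell_0$ by Galois descent. Thus a $k_0$-basis $(v_i)$ of $H$ is an $\ell_0$-basis of $L$. The monomials $v_it^j$ with $0\le j<m$ form a $k_0[u]$-basis of $H[t,\sigma]$. Comparing coefficients of powers of $t$ shows that they are linearly independent over $\ell_0((u))$.

Let $z_1,\dots,z_r\in e$ be linearly independent over $k_0(u)$, and suppose that $\sum_\nu d_\nu z_\nu=0$ with $d_\nu\in D$. After clearing a left denominator, we have $d_\nu=\sum_{i,j}p_{\nu ij}v_it^j$ with $p_{\nu ij}\in k_0[u]$. Then $\sum_\nu p_{\nu ij}z_\nu=0$ for all $i,j$, so all the $d_\nu$ vanish. Hence multiplication is an isomorphism $D\otimes_{k_0(u)}e\to E$. As $E$ lies in a division ring, Lemma \ref{lem:up} applies. The statements about $L$ and $L(t,\tau)$ follow from $L=H\ell_0$ and $t\in D$.
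\end{proof}

\section{Finite embedding problems over ample fields}\label{sec:comm}

In this part all coefficient rings are commutative. We prove Pop's theorem in the form that Proposition \ref{prop:transfer} calls for.

\begin{theo}\label{thm:pop}
Let $k$ be ample and let $\alpha:G\to\Gal(\ell/k)$ be a finite split embedding problem. There are a Galois extension $e/k(u)$ with $\ell(u)\subseteq e\subseteq\ell((u))$ and an identification $\Gal(e/k(u))=G$ under which restriction to $\ell$ is $\alpha$.
\end{theo}

\subsection{Units of the group algebra}

Let $N$ be a finite group and $B$ a ring. The {\it coordinates} of $y=\sum_ny_nn\in B[N]$ are the $y_n$. In $B[N\times N]$, put
$$\Delta(y)=\sum_ny_n\,(n,n),\qquad y\otimes y=\sum_{n,n'}y_ny_{n'}\,(n,n').$$
Both expressions are multiplicative in $y$. For a unit $y$, put $J(y)=(y\otimes y)\Delta(y)^{-1}$. For units $a,b$ we get
\begin{equation}\label{eq:J}
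J(ba)=(b\otimes b)\,J(a)\,\Delta(b)^{-1}.
\end{equation}
In particular $J(bn)=J(b)$ for $n\in N$. If the coordinates of $y$ lie in an extension of a field $f$, we write $f(y)$ for the field that they generate over $f$.

\begin{lemma}\label{lem:J}
If $J(y)$ has coordinates in $f$, then $f(y)/f$ is a finite Galois extension, and $\rho\mapsto y^{-1}\rho(y)$ embeds $\Gal(f(y)/f)$ in $N$. Here $\rho$ acts on coordinates.
\end{lemma}

\begin{proof}
Let $B$ be a local ring containing $f(y)$, and let $\rho:f(y)\to B$ be an $f$-homomorphism. Then $J(\rho(y))=J(y)$, so $v=y^{-1}\rho(y)$ satisfies $v\otimes v=\Delta(v)$. This says that the coordinates of $v$ are orthogonal idempotents. As $B$ is local and $v\ne0$, we get $v\in N$.

Take $B=f(y)[\varepsilon]/(\varepsilon^2)$ and $\rho=\id+\varepsilon\partial$, where $\partial$ is an $f$-derivation of $f(y)$. Then $v\equiv1$ modulo $\varepsilon$, so $v=1$ and $\partial=0$. A finitely generated extension with no nonzero derivation is finite and separable \cite[VIII, \S5]{Lan}. Next take for $B$ an algebraic closure of $f(y)$. Every $\rho$ permutes the coordinates of $y$, so $f(y)/f$ is normal. Finally, $v$ determines $\rho$, and $\rho(y)=yn$, $\rho'(y)=yn'$ give $\rho\rho'(y)=ynn'$.
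\end{proof}

We say that $y$ {\it realizes $N$ over $f$} if $J(y)$ has coordinates in $f$ and this embedding is onto. The second condition amounts to $[f(y):f]\ge|N|$.

We say that a field $\ell$ {\it has enough roots of unity} if $X^{|N|}-1$ splits over it. The next lemma puts the classical cyclic covers in the form we need.

\begin{lemma}\label{lem:cyclic}
Suppose that $\ell$ has enough roots of unity, and let $n\in N$ have prime power order $d>1$. There are a finite Galois extension $f_n/\ell(w)$ inside $\ell((w))$, an element $\rho$ of its group, and an element $a_n\in1+w\,\ell[[w]][N]$ with coordinates in $f_n$, such that $\rho(a_n)=a_nn$ and $J(a_n)$ has coordinates in $\ell(w)$.
\end{lemma}

\begin{proof}
We first find a cyclic extension $f_n/\ell(w)$ of degree $d$ in $\ell((w))$. If $d$ is invertible in $\ell$, adjoin $(1+w)^{1/d}$. Otherwise $d=p^r$, where $p$ is the characteristic. Adjoin the components of the Witt vector $\xi=\sum_{j\ge0}(w^{p^j},0,\dots,0)\in W_r(\ell[[w]])$, which satisfies $\xi-{\rm Frob}(\xi)=(w,0,\dots,0)$. By Artin--Schreier--Witt theory, this extension is Galois and $\rho\mapsto\rho(\xi)-\xi$ embeds its group in $W_r(\mathbb F_p)=\mathbb Z/p^r\mathbb Z$. The image is nonzero modulo $p$, because $X-X^p=w$ has no root in $\ell(w)$. So it is the whole group.

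Let $\rho$ generate $\Gal(f_n/\ell(w))$, and let $v$ be the $w$-adic valuation on $f_n$. Since $\ell(w)$ is dense in $f_n$, no nontrivial power of $\rho$ preserves $v$. So the $d$ valuations $v\circ\rho^j$ are distinct. Weak approximation gives $z\in f_n$ with $v(z-1)>0$ and $v(\rho^j(z))>0$ for $0<j<d$. Put $a_n=\sum_{j=0}^{d-1}\rho^j(z)\,n^{-j}$. Then $a_n\equiv1$ modulo $w$ and $\rho(a_n)=a_nn$. Hence $\rho$ fixes $J(a_n)$.
\end{proof}

\subsection{Gluing}

Let $\ell/k$ be a finite Galois extension whose group $\Gamma$ acts on $N$ by automorphisms. We let $\Gamma$ act on rational functions and series over $\ell$ by fixing the variables, and on their group algebras by $\gamma(\sum y_nn)=\sum\gamma(y_n)\gamma(n)$. This is an action by ring automorphisms, and it commutes with $J$. Put $\lh=\ell((q))$.

\begin{prop}\label{prop:glue}
If $k$ is infinite and $\ell$ has enough roots of unity, then some $\Gamma$-invariant $y\in1+u\,\lh[[u]][N]$ realizes $N$ over $\lh(u)$.
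\end{prop}

\begin{proof}
We may assume that $N\ne1$. Let $S$ be the set of nontrivial elements of $N$ of prime power order. It generates $N$. Choose pairwise nonconjugate primitive elements $c_n$ ($n\in S$) of $\ell/k$, for instance suitable translates of one primitive element by elements of $k$. Let $C$ be the set of all their conjugates.

We work in the field $\ell(x)((q))$. Let $R\subseteq\ell(x)$ be the ring of functions with no pole outside $C$, not even at $\infty$. For $c\in C$, let $O_c\subseteq\ell(x)$ be the ring of functions with no pole at $c$. Each $c\in C$ is uniquely of the form $\gamma(c_n)$. Substituting $w=q/(x-c)$ in $\gamma(a_n)$ gives an element
$$a_c\in1+q\,R[[q]][N].$$
The coordinates of $J(a_c)$ lie in $\ell(q,x)$, and $\gamma(a_c)=a_{\gamma(c)}$ for all $\gamma\in\Gamma$ and $c\in C$.

\smallskip\noindent
{\it Step 1: there is a unique $y=1+\sum_{j\ge1}y^{(j)}q^j$, with $y^{(j)}\in R[N]$ vanishing at $\infty$, such that}
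\begin{equation}\label{eq:glue}
b_c:=y\,a_c^{-1}\in O_c[[q]][N]\quad\text{\it for all }c\in C.
\end{equation}
The coefficient of $q^j$ in $ya_c^{-1}$ is $y^{(j)}$ plus a term determined by $y^{(1)},\dots,y^{(j-1)}$. So \eqref{eq:glue} prescribes, inductively, the polar part of each coordinate of $y^{(j)}$ at each $c\in C$. Exactly one element of $R$ has given polar parts and vanishes at $\infty$, namely their sum. This proves the claim. The conditions \eqref{eq:glue} are permuted by $\Gamma$, so $y$ is $\Gamma$-invariant by uniqueness.

\smallskip\noindent
{\it Step 2: $J(y)$ has coordinates in $\lh(x)$.}
Choose a nonzero $P\in\ell[q,x]$ such that all the $PJ(a_c)$ have coordinates in $\ell[q,x]$. Since $b_c\equiv1$ modulo $q$, it is a unit of $O_c[[q]][N]$. By \eqref{eq:J},
$$PJ(y)=(b_c\otimes b_c)\cdot PJ(a_c)\cdot\Delta(b_c)^{-1}$$
has coordinates in $O_c[[q]]$, for every $c\in C$. These coordinates also lie in $P\cdot R[[q]]$. So each of their coefficients is a rational function of $x$ with no finite pole, and with a pole of order at most $\deg_xP$ at $\infty$. It is therefore a polynomial of degree at most $\deg_xP$. Hence $PJ(y)$ has coordinates in $\ell[[q]][x]$.

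\smallskip\noindent
{\it Step 3: $y$ realizes $N$ over $\lh(x)$.}
Let $n\in S$ and $c=c_n$. View $f_n$ inside $\ell(x)((q))$ through $w=q/(x-c)$. Let $o$ be the fraction field of $O_c[[q]]$. It contains $\lh(x)$ and the coordinates of $b_c$. With $s=x-c$, we have $O_c[[q]]\subseteq\ell[[s,q]]$, and the substitution $q=sw$ embeds this ring in $\ell[w][[s]]$. So $o$ embeds in $\ell(w)((s))$ over $\ell(w)$. It follows that $\ell(w)$ is algebraically closed in $o$, and so $o\cap f_n=\ell(w)$. The automorphism $\rho$ of Lemma \ref{lem:cyclic} thus extends to an $o$-automorphism of the compositum $of_n$. This extension fixes $\lh(x)$ and sends $y=b_ca_c$ to $yn$. Hence the image of the embedding of Lemma \ref{lem:J} contains $S$, and equals $N$.

\smallskip
To finish, expand the elements of $R$ in powers of $u=1/x$. This embeds $R[[q]]$ in $\ell[[q,u]]\subseteq\lh[[u]]$, and hence embeds its fraction field in $\lh((u))$. The embedding is $\Gamma$-equivariant and is the identity on $\lh(x)=\lh(u)$. The image of $y$ is $1$ modulo $u$, since the $y^{(j)}$ vanish at $\infty$.
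\end{proof}

\subsection{Specialization}\label{ssec:spec}

We keep the same notation and remove the parameter $q$.

\begin{prop}\label{prop:spec}
If $k$ is ample, then some $\Gamma$-invariant element of $1+u\,\ell[[u]][N]$ realizes $N$ over $\ell(u)$.
\end{prop}

\begin{proof}
Let $\ell'$ be the splitting field of $X^{|N|}-1$ over $\ell$. It is Galois over $k$, and we let $\Gal(\ell'/k)$ act on $N$ through $\Gamma$. An element $y$ that works for $\ell'$ is fixed by $\Gal(\ell'/\ell)$, which acts trivially on $N$. So $y$ has coordinates in $\ell[[u]]$, $J(y)$ has coordinates in $\ell(u)$, and $[\ell(u)(y):\ell(u)]\ge|N|$. We may therefore assume that $\ell$ has enough roots of unity.

Take $y$ from Proposition \ref{prop:glue}. As $k$ is infinite, some $k$-linear combination $z$ of its coordinates generates $\lh(u)(y)$ over $\lh(u)$. Let $\Phi\in\lh[u,Z]$ be irreducible with $\Phi(u,z)=0$. It has degree $|N|$ in $Z$, and it is absolutely irreducible because $\lh((u))/\lh$ is a regular extension. The coordinates of $J(y)$ lie in $\lh(u)\cap\lh[[u]]$. So $J(y)=J_1/Q$, where $Q\in\lh[u]$, $Q(0)=1$, and $J_1$ has coordinates in $\lh[u]$.

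Apply (B) to $\Phi$ over the ring generated by its coefficients, to get an element $b$. Since $\lh=k((q))\otimes_k\ell$, there is a finitely generated $k$-subalgebra $A$ of $k((q))$ such that $B=A\otimes_k\ell$ contains $b^{-1}$ and all the coefficients of $\Phi$, $Q$ and $J_1$. By (A), there is a $k$-homomorphism $A\to k$. It extends to a $\Gamma$-equivariant $\ell$-homomorphism $\varphi:B\to\ell$, and $\varphi(b)\ne0$.

We check that $y\in B[[u]][N]$. We have $J(y)\in1+uB[[u]][N\times N]$, so the $(n,n)$-coordinate of the identity $y\otimes y=J(y)\Delta(y)$ gives
$$y_n^2-y_n\in u\sum_{g\in N}B[[u]]\,y_g.$$
The constant term of $y_n$ is $0$ or $1$. So for $j\ge1$ this expresses the coefficient of $u^j$ in $y_n$ as a polynomial over $B$ in coefficients of lower order of the $y_g$. The claim follows by induction.

We can thus apply $\varphi$ to the coefficients of $y$. The result $y^*\in1+u\,\ell[[u]][N]$ is $\Gamma$-invariant, and $J(y^*)=\varphi(J_1)/\varphi(Q)$ has coordinates in $\ell(u)$. The field $\ell(u)(y^*)$ contains the root $\varphi(z)$ of $\varphi(\Phi)$, which is irreducible of degree $|N|$ in $Z$. So $y^*$ realizes $N$ over $\ell(u)$.
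\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pop}]
Write $G=N\rtimes\Gamma$, with $N=\ker\alpha$ and $\Gamma=\Gal(\ell/k)$. Take $y$ from Proposition \ref{prop:spec} and put $e=\ell(u)(y)\subseteq\ell((u))$. Then $N=\Gal(e/\ell(u))$, where $n$ acts by $\rho_n(y_g)=y_{gn^{-1}}$. The invariance of $y$ means that $\gamma(y_g)=y_{\gamma(g)}$ for $\gamma\in\Gamma$. So $\Gamma$ stabilizes $e$, and $\gamma\rho_n\gamma^{-1}=\rho_{\gamma(n)}$. We obtain an action of $G$ on $e$ that induces $\alpha$ on $\ell$. Its kernel lies in $N$, so is trivial. Its fixed field is $\ell(u)^\Gamma=k(u)$.
\end{proof}

\section{Solving finite split embedding problems}\label{sec:main}

We now prove the following statement, which puts no condition on the dimension of $H$, and deduce Theorem \ref{thm:main} from it.

\begin{theo}\label{thm:general}
Let $\alpha:G\to\Gamma=\Gal(L/H)$ be a finite split embedding problem over any division ring $H$. Let $\tau$ be an automorphism of $L$ of finite order that restricts to an automorphism $\sigma$ of $H$. Suppose that some field $\ell_0$ satisfies \eqref{eq:star} and that $\ell_0^\Gamma$ is ample. Then the conclusions of Theorem \ref{thm:main} hold.
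\end{theo}

\begin{proof}
Proposition \ref{prop:transfer} with $e=\ell_0(u)$ gives the assertion on $L(t,\tau)/H(t,\sigma)$. Now put $k_0=\ell_0^\Gamma$, and let $e$ be the field given by Theorem \ref{thm:pop} for $\alpha:G\to\Gamma=\Gal(\ell_0/k_0)$. Proposition \ref{prop:transfer} yields a Galois extension $E/H(t,\sigma)$ with group $G$ that contains $L(t,\tau)$, and each $g\in G$ acts on $L$ as $g|_{\ell_0}=\alpha(g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:down}, we may identify $\Gamma=\Gal(L/H)$ with $\Gal(\ell/h)$. The field $\ell_0$ of condition 3) is central and fixed pointwise by $\tau$. It is normal over $k_0\subseteq h$, so $\Gamma$ stabilizes it. An element of $\Gamma$ that is trivial on $\ell_0$ is trivial on $\ell_0h^{\langle\widetilde\sigma\rangle}=\ell^{\langle\widetilde\tau\rangle}$. It thus lies in $\langle\widetilde\tau\rangle$, and is trivial by 2). So \eqref{eq:star} holds. Finally, $\ell_0^\Gamma=\ell_0\cap h=\ell_0\cap h^{\langle\widetilde\sigma\rangle}=k_0$ is ample, and Theorem \ref{thm:general} applies.
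\end{proof}

\begin{rk}
The case $L=H$ of Theorem \ref{thm:general} is Behajaina's theorem \cite[th\'eor\`eme A]{Beh}, including the division rings of infinite dimension over their center.
\end{rk}

\section{On the weak$\rightarrow$split reduction}\label{sec:weak}

In this last part, $H$ has finite dimension over its center $h$, and $\alpha:G\to\Gamma=\Gal(L/H)$ is a finite embedding problem that need not be split. If $L'/H$ is Galois with finite group and $L\subseteq L'$, then Lemma \ref{lem:down} shows that the center $\ell'$ of $L'$ contains the center $\ell$ of $L$. It follows that restriction is a well defined surjection $\Gal(L'/H)\to\Gamma$.

\subsection{Extension of Theorem \ref{thm:main}}

A {\it weak solution} of $\alpha$ is an injective homomorphism $\beta:\Gal(L'/H)\to G$, with $L'$ as above, such that $\alpha\circ\beta$ is restriction. It is a {\it solution} if $\beta$ is bijective. The usual fiber product argument (see \cite[\S1]{Pop}) gives \cite[corollaire 5.4]{BDL}.

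\begin{coro}
Let $\beta:\Gamma'=\Gal(L'/H)\to G$ be a weak solution of $\alpha$. Let $\tau'$ be an automorphism of $L'$ of finite order that restricts to automorphisms $\tau$ of $L$ and $\sigma$ of $H$. Suppose that $(L,\tau)$ and $(L',\tau')$ satisfy condition {\rm 2)} of Theorem \ref{thm:main}, and that $k_0=h^{\langle\widetilde\sigma\rangle}$ is ample. Then $\alpha$ has a $(\sigma,\tau)$-geometric solution.
\end{coro}

\begin{proof}
By condition 2), the fixed field of $\tau'$ in $\ell'$ satisfies \eqref{eq:star} for $L'/H$, and its field of $\Gamma'$-invariants is $k_0$. Let $G'=\{(g,\gamma)\in G\times\Gamma':\alpha(g)=\gamma|_L\}$. The projection $G'\to\Gamma'$ is split by $\gamma\mapsto(\beta(\gamma),\gamma)$. So the proof of Theorem \ref{thm:general} gives it a $(\sigma,\tau')$-geometric solution $E'=H(t,\sigma)\otimes_{k_0(u)}e'$. The projection $G'\to G$ is onto, and its kernel $U$ fixes $L$ and $t$. Hence $E'^{\,U}=H(t,\sigma)\otimes_{k_0(u)}e'^{\,U}$ contains $L(t,\tau)$. By Lemma \ref{lem:up}, it is Galois over $H(t,\sigma)$ with group $G'/U=G$, and $G$ acts on $L$ through $\alpha$.
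\end{proof}

\subsection{Final remark}

The norm criterion of \cite[th\'eor\`emes 1.1 and 3.10]{BDL} also follows. By Lemmas \ref{lem:down} and \ref{lem:up}, taking centers and applying $H\otimes_h-$ are inverse operations between the Galois extensions of $H$ with finite group and the finite Galois field extensions $f/h$ for which $H\otimes_hf$ is a division ring. They preserve inclusions, Galois groups and restriction maps. An element of a central simple algebra is invertible exactly when its reduced norm is nonzero, and the reduced norm commutes with extension of scalars. So the solutions of $\alpha$ correspond to those solutions $\Gal(f/h)\to G$ of $G\to\Gal(\ell/h)$ for which the reduced norm form of $H$ has no nontrivial zero over $f$.

\end{document}
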